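\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A short proof of the convergence of the discrete square root velocity
energy for manifold-valued curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Brigant discretized the square root velocity metric on curves in a manifold
of constant curvature, and proved that the energy of a path of curves sampled at
$n+1$ points converges at rate $1/n$, with an explicit bound in terms of the
path. We give a short proof of this theorem. It rests on two observations:
replacing the curves by geodesic polygons changes the energy only at order
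$1/n^2$, and along each side of a polygon the derivative of the energy density is
a single curvature term. No formula for Jacobi fields and no parallel transport
is needed. The same argument shows that the constant in the theorem can be taken
equal to $1$, and gives the leading term of the error in any Riemannian manifold.
\end{abstract}

\section{Introduction}

\subsection{Context}

Curves in a Riemannian manifold $M$ can be compared by measuring the energy it
takes to deform one into another. In the square root velocity (SRV) framework,
this energy is computed from the variation of the field $q=c_t/|c_t|^{1/2}$
attached to a curve $c$. A computer only handles finitely many points of each
curve, and so it works with a discrete energy. This note is about the error that
results.

\subsection{Previous work}

The SRV framework for Euclidean curves is due to Srivastava, Klassen, Joshi and
Jermyn \cite{skjj}. The extension to manifolds considered here was studied by Le
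Brigant in \cite{lb-srv} and discretized in \cite{lb}, where the convergence of
the energies is Theorem~1. To our knowledge, the proof in \cite[Section 5]{lb} is
the only one available. It passes through the piecewise geodesic interpolation of
the curves, and estimates each factor of the energy density separately, to first
order. This requires parallel transport along two different curves, the closed
form of the Jacobi fields for each sign of the curvature, and a chain of
inequalities with nine successive constants.

Related results concern other settings. Cerqueira, Hartman, Klassen and Bauer
\cite{chkb} prove the convergence, without a rate, of discrete Sobolev metrics on
closed Euclidean curves. Rumpf and Wirth \cite{rw} use piecewise geodesic
interpolation to study energies discretized in the deformation parameter. General
error estimates for geodesic interpolation are given by Grohs, Hardering and
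Sander \cite{ghs}.

\subsection{Contributions of this paper}

We keep from \cite{lb} the idea of using the piecewise geodesic interpolation as
an intermediate object, and we replace the estimates by two facts.
\begin{itemize}
\item[$\bullet$] The interpolation error vanishes at the nodes, so its derivative
has mean zero between them. Interpolation therefore changes the energy by only
$O(n^{-2})$. This cancellation is classical in numerical analysis; it is, for
instance, behind the second order accuracy of the midpoint discrete Lagrangian
(see \cite{mw}). Here it is applied to a curve in the tangent bundle $TM$.
\item[$\bullet$] The field $q$ of a geodesic is parallel. The derivative of the
energy density along the interpolation can thus be read off from the definition
of the curvature tensor.
\end{itemize}
The error is then one explicit term of order $1/n$, plus a remainder of order
$1/n^2$. The first is bounded by the Cauchy--Schwarz inequality, and the constant
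in the second only affects how large $n$ must be. This is why no constants have
to be tracked. We use no result of \cite{lb}.

\subsection{Outline}

Section~\ref{sec:cont} fixes the continuous setting. Section~\ref{sec:disc}
defines the discrete energy and states the results. Section~\ref{sec:ex} checks
them on an example, and Section~\ref{sec:proof} contains the whole proof.

\section{The continuous model}\label{sec:cont}

\subsection{Notations}

Throughout, $M$ is a smooth Riemannian manifold of dimension $d$, with
Levi-Civita connection $\nabla$. For a map $c(s,t)$ into $M$, subscripts denote
partial derivatives, and the curvature tensor satisfies
\begin{equation}\label{ricci}
\nabla_t\nabla_sw-\nabla_s\nabla_tw=\mathcal R(c_t,c_s)w
\end{equation}
for vector fields $w$ along $c$. If the sectional curvature is a constant $K$,
then $\mathcal R(X,Y)Z=K(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$. We write
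$w^T$ and $w^N$ for the components of $w$ tangent and normal to $c_t$.

We use the existence of convex neighborhoods \cite[Chapter 3]{doc}: every point
has arbitrarily small neighborhoods in which any two points $x,y$ are joined by a
unique minimizing geodesic, which stays in the neighborhood and depends smoothly
on $(x,y)$. This geodesic is denoted by
\[
\gamma(x,y,\theta)=\exp_x(\theta\log_xy),\qquad \theta\in[0,1].
\]

\subsection{The energy of a path of curves}

By a \emph{path of curves} we mean a $C^1$-path $s\mapsto c(s,\cdot)$ of
$C^2$-curves, that is a map $c\in C^{1,2}([0,1]\times[0,1],M)$, such that $c_t$
never vanishes. With $|\cdot|_\infty$ the supremum over $(s,t)$, we set
\[
|c_t|_{1,\infty}=|c_t|_\infty+|\nabla_tc_t|_\infty,\qquad
|c_s|_{2,\infty}=|c_s|_\infty+|\nabla_tc_s|_\infty+|\nabla_t^2c_s|_\infty .
\]
Since $\nabla_sc_t=\nabla_tc_s$, the field $q=c_t/|c_t|^{1/2}$ satisfies
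\begin{equation}\label{nsq}
\nabla_sq=|c_t|^{-1/2}\big((\nabla_tc_s)^N+\tfrac12(\nabla_tc_s)^T\big).
\end{equation}
We attach to $c$ two functions of $(s,t)$, its energy density and a curvature
term,
\[
e=|\nabla_sq|^2,\qquad \rho=\langle\mathcal R(c_s,c_t)q,\nabla_sq\rangle .
\]
The energy of the path is
\[
E(c)=\int_0^1\Big(|c_s(s,0)|^2+\int_0^1e(s,t)\dd t\Big)\dd s .
\]

\section{The discrete model}\label{sec:disc}

\begin{definition}[\cite{lb}]
The \emph{discretization of size $n$} of a path of curves $c$ is the path
$\alpha=(x_0,\dots,x_n)$ in $M^{n+1}$ given by $x_k(s)=c(s,\frac kn)$. With
$\tau_k=\log_{x_k}x_{k+1}$ and $q_k=\sqrt n\,\tau_k/|\tau_k|^{1/2}$, its energy is
\[
E^n(\alpha)=\int_0^1\Big(|x_0'(s)|^2+\frac1n\sum_{k=0}^{n-1}|\nabla_sq_k(s)|^2\Big)\dd s .
\]
\end{definition}

The proof will show that $\tau_k$ is well defined and nonzero for large $n$. The
two energies are normalized as in the proof given in \cite{lb}; a factor
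$\frac12$ is printed there in the definition of $E^n$, and it must be put in both
energies or in neither.

\begin{theorem}[Convergence of the energies, {\cite[Theorem 1]{lb}}]\label{thm}
Suppose that $M$ has constant sectional curvature $K\in\{-1,0,1\}$. Let $c$ be a
path of curves and $\alpha$ its discretization of size $n$. For all sufficiently
large $n$,
\[
|E(c)-E^n(\alpha)|\le\frac{\lambda}{n}\,(\inf|c_t|)^{-1}\,|c_s|_{2,\infty}^2\,
\big(1+|c_t|_{1,\infty}\big)^3 ,
\]
where one can take $\lambda=1$.
\end{theorem}

The statement in \cite{lb} asserts the existence of some $\lambda>0$. We obtain
the theorem from the following expansion, which needs no assumption on the
curvature.

\begin{proposition}[Leading term of the error]\label{prop}
Let $Q\subset M$ be compact and $m,A>0$. There is a number $n_0=n_0(Q,m,A)$ such
that, for every path of curves $c$ with values in $Q$, $\inf|c_t|\ge m$ and
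$|c_t|_{1,\infty}\le A$, and for every $n\ge n_0$,
\[
\Big|E^n(\alpha)-E(c)-\frac1n\int_0^1\!\!\int_0^1\rho\dd t\dd s\Big|
\le\frac{n_0}{n^2}\,|c_s|_{2,\infty}^2 .
\]
\end{proposition}

Both statements are proved in Section~\ref{sec:proof}.

\begin{remark}
Theorem~\ref{thm} holds as soon as $n\ge n_0$, so the threshold is uniform over
the paths considered in Proposition~\ref{prop}. In flat space $\rho=0$, and the
error is $O(n^{-2})$.
\end{remark}

\section{An example on the sphere}\label{sec:ex}

Let $c(s,t)=(\cos t\cos s,\cos t\sin s,\sin t)$ be a rotating arc of meridian in
$\mathbb S^2$. Each curve is a geodesic of unit speed, so $q_k(s)=q(s,\frac kn)$.
Moreover $e=\sin^2t$ and $\rho=-\sin t\cos t$. A direct computation gives
\[
E^n(\alpha)-E(c)=\frac1n\sum_{k=0}^{n-1}\sin^2\frac kn-\int_0^1\sin^2t\dd t
=-\frac{\sin^21}{2n}+O(n^{-2}),
\]
in agreement with Proposition~\ref{prop}. In particular, the rate $1/n$ in
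Theorem~\ref{thm} cannot be improved in general.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The constants in $O(\cdot)$, and the meaning of ``$n$ large'', depend only on
$Q$, $m$ and $A$. Fix $s$ and $k$, and put $h=\frac1n$ and
$[a,b]=[\frac kn,\frac{k+1}n]$. The terms $|x_0'|^2$ and $|c_s(s,0)|^2$ of the
two energies are equal, so it suffices to prove
\begin{equation}\label{cell}
h\,|\nabla_sq_k|^2-\int_a^be\dd t-h\int_a^b\rho\dd t=|c_s|_{2,\infty}^2\,O(h^3),
\end{equation}
and then to sum over $k$ and integrate in $s$. The left-hand side vanishes if
$c_s\equiv0$. Replacing $c(s,t)$ by $c(s/\mu,t)$, $s\in[0,\mu]$, divides $c_s$ by
$\mu$ and the left-hand side by $\mu^2$. We may therefore assume that
$|c_s|_{2,\infty}\le1$, and show that the left-hand side is $O(h^3)$.

Cover $Q$ by the interiors of finitely many closed coordinate balls, each
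contained in a convex neighborhood that lies in its chart. The arc $c(s,[a,b])$
has length at most $Ah$, so for $n$ large it lies in the interior of one of these
balls. We work in the corresponding chart, with Christoffel symbols $\Gamma$. Let
\[
\hat c(s,t)=\gamma\big(c(s,a),c(s,b),\theta\big),\qquad \theta=(t-a)/h,
\]
be the geodesic interpolation of $c$ on $[a,b]$. Quantities attached to $\hat c$
carry a hat.

\medskip\noindent
\textbf{Step 1. The interpolation error.}
Consider the curves $p=(c,c_s)$ and $\hat p=(\hat c,\hat c_s)$ in
$\mathbb R^{2d}$, as functions of $t\in[a,b]$. Since
$\nabla_tw=w_t+\Gamma(c_t,w)$, the bounds on $|c_t|_{1,\infty}$ and
$|c_s|_{2,\infty}$ give $p,p',p''=O(1)$.

The same holds for $\hat p$. Indeed,
$\hat p(t)=\Psi(p(a),p(b),\theta)=O(1)$, where the smooth map $\Psi$ is the
tangent map of $\gamma$ in its first two arguments. From $\gamma(x,x,\theta)=x$
we get $\Psi(z,z,\theta)=z$, so $\partial_\theta\Psi(z,z,\theta)=0$. By the mean
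value inequality,
\[
\hat p'=h^{-1}\partial_\theta\Psi(p(a),p(b),\theta)=h^{-1}O(|p(b)-p(a)|)=O(1).
\]
The geodesic equation $\hat c_{tt}=-\Gamma(\hat c_t,\hat c_t)$ and its derivative
in $s$ express $\hat p''$ as a smooth function of $(\hat p,\hat p')$, and so
$\hat p''=O(1)$.

Thus $\varepsilon=\hat p-p$ satisfies $\varepsilon''=O(1)$, and it vanishes at
$a$ and $b$. It follows that
\begin{equation}\label{eps}
\int_a^b\varepsilon'\dd t=0,\qquad \varepsilon'=O(h),\qquad \varepsilon=O(h^2).
\end{equation}
In particular, $(p,p')$ and $(\hat p,\hat p')$ both stay within $O(h)$ of the
point $\xi=(p(a),p'(a))$. For $n$ large this gives $|\hat c_t|\ge m/2$, hence
$\tau_k=h\,\hat c_t(s,a)\neq0$ and $q_k=\hat q(s,a)$.

\medskip\noindent
\textbf{Step 2. From the curve to its interpolation.}
By \eqref{nsq}, $e$ and $\rho$ are smooth functions of
$(p,p')=(c,c_s,c_t,c_{st})$ on the open set where $c_t\ne0$. The same functions,
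evaluated at $(\hat p,\hat p')$, give $\hat e$ and $\hat\rho$. As $|c_t|\ge m$,
the point $\xi$ lies in a fixed compact subset of that open set, so Taylor
expansions at $\xi$ have uniform remainders for $n$ large. On $[a,b]$ they give
\begin{equation}\label{taylor}
\rho=\rho(a)+O(h),\qquad \hat\rho=\rho(a)+O(h),\qquad
\hat e-e=\ell(\varepsilon,\varepsilon')+O(h^2),
\end{equation}
where $\ell$ is the differential at $\xi$ of the function defining $e$. The
linear form $\ell$ is $O(1)$ and does not depend on $t$. By \eqref{eps}, the
integral of $(\varepsilon,\varepsilon')$ over $[a,b]$ is $O(h^3)$. Therefore
\begin{equation}\label{first}
\int_a^b\hat e\dd t-\int_a^be\dd t=O(h^3).
\end{equation}

\medskip\noindent
\textbf{Step 3. From the interpolation to the discrete curve.}
Each $\hat c(s,\cdot)$ is a geodesic, so $\nabla_t\hat q=0$. By \eqref{ricci} and
\eqref{taylor},
\[
\partial_t\hat e=2\langle\nabla_t\nabla_s\hat q,\nabla_s\hat q\rangle
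=2\langle\mathcal R(\hat c_t,\hat c_s)\hat q,\nabla_s\hat q\rangle
=-2\hat\rho=-2\rho(a)+O(h).
\]
Since $\hat e(a)=|\nabla_sq_k|^2$, we get
$|\nabla_sq_k|^2-\hat e(t)=2(t-a)\rho(a)+O(h^2)$. Integrating over $[a,b]$,
\begin{equation}\label{second}
h\,|\nabla_sq_k|^2-\int_a^b\hat e\dd t=h^2\rho(a)+O(h^3)=h\int_a^b\rho\dd t+O(h^3).
\end{equation}
The sum of \eqref{first} and \eqref{second} is \eqref{cell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
In constant curvature, $\mathcal R(c_s,c_t)q=K|c_t|^{3/2}c_s^N$. By \eqref{nsq}
and the Cauchy--Schwarz inequality,
\[
|\rho|=|K|\,|c_t|\,\big|\langle c_s^N,\nabla_tc_s\rangle\big|
\le|c_t|_{1,\infty}\,|c_s|_{2,\infty}^2 .
\]
Apply Proposition~\ref{prop} with $Q$ the image of $c$, $m=\inf|c_t|$ and
$A=|c_t|_{1,\infty}$. For $n\ge n_0$ we have $n_0/n^2\le1/n$, and so
\[
|E(c)-E^n(\alpha)|\le\frac1n\,|c_s|_{2,\infty}^2\big(1+|c_t|_{1,\infty}\big).
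\]
The theorem follows, because $(\inf|c_t|)^{-1}(1+|c_t|_{1,\infty})^2\ge1$.
\end{proof}

\end{document}
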